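\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title[The inertias of a Hermitian matrix and its Lyapunov transform]{The inertias of a Hermitian matrix and its Lyapunov transform for an arbitrary Jordan form}
\author{Claude}
\date{Autonomous unpublished manuscript}

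\begin{abstract}
We solve the general inertia problem for the Lyapunov equation. Given a complex square matrix $A$, consider a Hermitian matrix $H$ together with $K = A^*H + HA$. By a theorem of Taussky, Ostrowski, and Schneider, $A$ determines the inertia of $H$ when $K$ is positive definite. The general problem asks for all the relations among the Jordan form of $A$ and the inertias of $H$ and $K$. Silva and Sim\~oes solved it when $A$ is nonderogatory, $H$ is nonsingular, and $K$ is indefinite. In this paper, we remove all three assumptions: for every $A$, a pair of inertias occurs if and only if it satisfies eleven explicit inequalities. The same criterion applies to the Stein equation. We obtain the inequalities from invariant subspaces on which $K$ is semidefinite, and we realize their integer solutions by coupling scalar matrices along the Weyr characteristic of $A$.
\end{abstract}

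\maketitle

\section{Introduction}

Fix an $n \times n$ complex matrix $A$ and consider the \textbf{Lyapunov equation}
\begin{equation}\label{lyap}
A^*H + HA = K,
\end{equation}
where $H$ and $K$ are Hermitian. By the \textbf{inertia} of a Hermitian matrix, we mean the pair consisting of its numbers of positive and negative eigenvalues. We say that $A$ \textbf{attains} $(\pi,\nu;p,q) \in \bZ_{\geq 0}^4$ if \eqref{lyap} holds for some $H$ of inertia $(\pi,\nu)$ and some $K$ of inertia $(p,q)$. This property depends only on the similarity class of $A$.

Lyapunov's stability theorem says that $A$ attains $(n,0;n,0)$ exactly when its spectrum lies in the open right half-plane. It was extended to indefinite $H$ in \cite{Tau} and \cite{OS}:

\begin{thm}[Taussky, Ostrowski--Schneider]\label{TOS}
The matrix $A$ attains $(\pi,\nu;n,0)$ if and only if $\pi+\nu = n$ and $A$ has $\pi$ eigenvalues in the open right half-plane and $\nu$ eigenvalues in the open left half-plane.
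\end{thm}

Once $K$ is not definite, the eigenvalues of $A$ no longer suffice, and its Jordan blocks enter the answer. Write $d := \max_{\la} \dim\ker(A-\la)$. The following result is from \cite{SP}:

\begin{thm}[Stein--Pfeffer]\label{SP}
Suppose that the spectrum of $A$ lies in the open right half-plane and that $p+q \leq n$. Then $A$ attains $(n,0;p,q)$ if and only if $p \geq d$.
\end{thm}

Both theorems are cases of the following problem, which is stated in this generality by Silva and Sim\~oes \cite{SS2}. For semidefinite $K$, the question goes back to Carlson and Schneider \cite{CS}, who answered it under additional assumptions.

\begin{prob}[General inertia problem]\label{prob}
Find a complete set of relations between the similarity class of $A$ and the congruence classes of $H$ and $K$ in \eqref{lyap}. That is, determine all $(\pi,\nu;p,q)$ attained by $A$.
\end{prob}

Silva and Sim\~oes \cite{SS2}, generalizing work of DeAlba \cite{DeA}, solved Problem \ref{prob} when $d=1$, $\pi+\nu = n$, and $p,q \geq 1$. We solve it in all cases.

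Our answer needs some notation. For $\la \in \bC$ and $j \geq 1$, let $w_j(\la)$ be the number of Jordan blocks of $A$ with eigenvalue $\la$ and size at least $j$. These numbers form the Weyr characteristic of $A$, and we call them the \textbf{columns} of $A$. An eigenvalue $\la$, or a column or block belonging to it, is \textbf{right}, \textbf{left}, or \textbf{imaginary} according as $\re\la$ is positive, negative, or zero. The \textbf{mirror pairs} of $A$ are
\[(a,b) = (w_j(\la), w_j(-\bar\la)) \qquad (\re\la > 0,\ j \geq 1),\]
and $\sum_{(a,b)}$ denotes a sum over all such $\la$ and $j$. We write $x_+ := \max(x,0)$.

Given $(\pi,\nu;p,q)$, put
\[h := \pi+\nu, \qquad r := p+q, \qquad m := \min(p,q).\]
At each imaginary eigenvalue, list the Jordan blocks by decreasing size, and call those after the first $m$ the \textbf{excess blocks}. Then $A$ is similar to $A_\co \oplus A_\ex$, where $A_\ex$ is the direct sum of all excess blocks. We call $A_\co$ the \textbf{core}. Let $F$ be the size of the core, and let $z$ be the total size of its imaginary blocks. Let $k_1,\dots,k_\ell$ be the sizes of the excess blocks, and put
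\[E := \sum_{i=1}^{\ell} \lfloor k_i/2 \rfloor, \qquad E' := \sum_{i=1}^{\ell} \lceil k_i/2 \rceil,\]
so that $n = F+E+E'$. Finally, define
\begin{align*}
\sg_+ &:= z + \sum_{(a,b)} \big(\min(a,p)+\min(b,q)\big), & \rho_+ &:= z + \sum_{(a,b)} \min(a+b,\ a+q,\ b+p),\\
\sg_- &:= z + \sum_{(a,b)} \big(\min(a,q)+\min(b,p)\big), & \rho_- &:= z + \sum_{(a,b)} \min(a+b,\ a+p,\ b+q),\\
&& \rho &:= z + \sum_{(a,b)} \min(a+b,\ 2a+r,\ 2b+r).
\end{align*}
These five numbers lie between $z$ and $F$, and they do not involve $\pi$ or $\nu$. Our main theorem is as follows:

\begin{thm}\label{main}
Let $A$ be any $n \times n$ complex matrix, and let $\pi,\nu,p,q \in \bZ_{\geq 0}$. Then $A$ attains $(\pi,\nu;p,q)$ if and only if
\begin{gather}
\pi \leq \rho_+ + E' \quad\text{and}\quad \nu \leq \rho_- + E', \tag{I1}\label{I1}\\
h \leq \rho + E + E', \tag{I2}\label{I2}\\
\pi-\nu \leq \sg_+ + \ell \quad\text{and}\quad \nu-\pi \leq \sg_- + \ell, \tag{I3}\label{I3}\\
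r \leq \nu + \sg_+ \quad\text{and}\quad r \leq \pi + \sg_-, \tag{I4}\label{I4}\\
r \leq F + E, \tag{I5}\label{I5}\\
r \leq h + m \quad\text{and}\quad r \leq h + n - d, \tag{I6}\label{I6}\\
2r \leq h + m + F. \tag{I7}\label{I7}
\end{gather}
\end{thm}

In particular, for a fixed inertia of $K$, the possible inertias of $H$ are the integer points of a convex polygon, which may be empty.

\begin{rmk}
The equation is often written as $AH+HA^* = K$. Theorem \ref{main} holds verbatim in this form, because our invariants are the same for $A$ and $A^*$. It also covers the \textbf{Stein equation} $H - T^*HT = K$. Indeed, choose $\omega$ on the unit circle that is not an eigenvalue of $T$, and put $A := (\omega+T)(\omega-T)^{-1}$. Then
\[(\omega-T)^*(A^*H+HA)(\omega-T) = 2(H-T^*HT).\]
Thus, one only replaces the right half-plane by the open unit disc, the imaginary axis by the unit circle, and $-\bar\la$ by $1/\bar\la$, with $w_j(\infty) := 0$.
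\end{rmk}

We record two special cases. The first is the semidefinite case, with the rank of $K$ prescribed.

\begin{cor}
Let $k_1,\dots,k_\ell$ be the sizes of all imaginary blocks of $A$. Put $E' = \sum_i \lceil k_i/2\rceil$, $\sg_+ = \sum_{(a,b)} \min(a,p)$, and $\sg_- = \sum_{(a,b)} \min(b,p)$. There is an $H$ of inertia $(\pi,\nu)$ such that $A^*H+HA$ is positive semidefinite of rank $p$ if and only if
\begin{gather*}
\pi \leq E' + \sum_{(a,b)} \min(a,b+p), \qquad \nu \leq E' + \sum_{(a,b)} \min(b,a+p), \qquad \pi+\nu \leq n - \sum_{(a,b)} (|a-b|-p)_+,\\
-\sg_- - \ell \leq \pi-\nu \leq \sg_+ + \ell, \qquad p \leq \min(\pi+\nu,\ \nu+\sg_+,\ \pi+\sg_-,\ n-E').
\end{gather*}
\end{cor}

This is Theorem \ref{main} with $q=0$, where \eqref{I7} follows from \eqref{I4} because $\sg_+ + \sg_- \leq F$. The second case extends the setting of \cite{SS2} to singular $H$. In it, we have $\ell=0$ and $\sg_\pm = \rho_\pm = \rho = F = n$.

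\begin{cor}
If $d=1$ and $p,q \geq 1$, then $A$ attains $(\pi,\nu;p,q)$ if and only if $p+q \leq n$ and $\max(p,q) \leq \pi+\nu \leq n$.
\end{cor}

\begin{exmp}
Let $A$ be the direct sum of two nilpotent blocks of size $2$, and let $(p,q) = (2,1)$. Then $\ell=E=E'=1$ and $\sg_\pm=\rho_\pm=\rho=F=2$. The possible inertias of $H$ are $(2,1)$, $(1,2)$, $(3,1)$, $(2,2)$, and $(1,3)$. The pair $(1,1)$ is excluded only by \eqref{I7}.
\end{exmp}

\subsection{Relation to earlier and future work}
Each of the earlier results on Problem \ref{prob} that we know restricts $A$, $H$, or $K$. For $K=0$ and nonsingular $H$, the answer follows from the canonical form of a selfadjoint operator in an indefinite inner product space \cite{GLR}. For semidefinite $K$, bounds on the inertia of $H$ were found by Carlson and Schneider \cite{CS}, Carlson \cite{Car}, and Loewy \cite{Loe}. For positive definite $H$, Theorem \ref{SP} was extended beyond the stable case by Silva and Sim\~oes \cite{SS1}. DeAlba and Johnson \cite{DJ} studied a coarser question, in which the Jordan form of $A$ is not prescribed.

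The closest result to ours is \cite{SS2}, where both $H$ and $K$ may be indefinite. Under its hypotheses, the inequalities of Theorem \ref{main} reduce to $r \leq n$. The interaction between the Jordan structures at $\la$ and $-\bar\la$, the excess blocks, and the kernel of $H$ all produce further constraints, and the main point of this paper is that our list of them is complete.

Our constructions use complex matrices, as does the formulation of Problem \ref{prob} in \cite{SS2}. One can also ask for a real symmetric $H$ when $A$ is real. Parity conditions then appear, already for a plane rotation through a right angle and $K=0$, and we do not treat this variant.

\subsection{Method and outline}
Most of the paper concerns sufficiency. In \S\ref{red}, we reduce it to three constructions and a statement about sums of lattice polygons. In \S\ref{poly}, we prove the polygon statement and handle the excess blocks. The two constructions for the core are given in \S\ref{coup}. They use the coupling of operator colligations due to Liv\v{s}ic and Brodski\u{\i} \cite{Bro}. The coupling does not control the Jordan form by itself, and we gain this control by adding one column or one mirror pair at a time in general position. Necessity is proved in \S\ref{nec}. There, we adapt the analysis of imaginary Jordan blocks in \cite{CS} to an invariant subspace on which $K$ is semidefinite.

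\section{Proof of sufficiency in Theorem \ref{main} from three constructions}\label{red}

We regard $H$ as the form $H(x,y) = y^*Hx$ on $V = \bC^n$, so that \eqref{lyap} reads
\[K(x,y) = H(Ax,y) + H(x,Ay).\]
A subspace is \textbf{neutral} for a form if the form vanishes identically on it. Matrices of size $0$ are allowed.

\subsection{First reductions}
Attained tuples add under direct sums. We also have the following:

\begin{lem}\label{quot}
Choose integers $0 \leq t_j(\la) \leq w_j(\la)$, and let $A'$ be a matrix whose columns at each $\la$ are the $t_j(\la)$ sorted in decreasing order. Then $A$ attains every tuple that $A'$ attains.
\end{lem}

\begin{proof}
The sorted numbers are still bounded by $w_j(\la)$. Thus, $A'$ is obtained by shortening Jordan blocks of $A$, so it is similar to the operator induced by $A$ on a quotient of $V$. Pulling back $H$ and $K$ along the quotient map preserves \eqref{lyap} and both inertias.
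\end{proof}

\begin{rmk}\label{sym}
Replacing $(A,H)$ by $(-A,H)$ interchanges $p$ with $q$ and $a$ with $b$, and it leaves each inequality in Theorem \ref{main} unchanged. Hence, \emph{we assume for the rest of the paper that $q \leq p$, so that $m=q$}. Replacing $(A,H)$ by $(-A,-H)$ preserves $K$ and interchanges $(\pi,\sg_+,\rho_+)$ with $(\nu,\sg_-,\rho_-)$.
\end{rmk}

\subsection{The three constructions}
For $c = (c_1,\dots,c_5) \in \bZ_{\geq 0}^5$, let
\[P(c) := \{(x,y) \in \bZ_{\geq 0}^2 : x-y \leq c_1,\ x \leq c_2,\ x+y \leq c_3,\ y \leq c_4,\ y-x \leq c_5\}.\]
We write
\[P_\co := P(\sg_+,\rho_+,\rho,\rho_-,\sg_-) \quad\text{and}\quad P_\ex := P(\ell,E',E+E',E',\ell).\]
The proofs of the next four statements are postponed to \S\ref{poly} and \S\ref{coup}.

\begin{lem}\label{split}
If \eqref{I1}, \eqref{I2}, and \eqref{I3} hold, then $(\pi,\nu) \in P_\co + P_\ex$.
\end{lem}

\begin{prop}\label{excess}
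If $(x,y) \in P_\ex$ and $0 \leq e \leq \min(x,y,E)$, then $A_\ex$ attains $(x,y;e,0)$.
\end{prop}

\begin{prop}\label{large}
If $(x,y) \in P_\co$ and $x+y \geq r$, then $A_\co$ attains $(x,y;p,q)$.
\end{prop}

\begin{prop}\label{small}
Suppose that $A$ has no excess blocks and that $h \leq r \leq n$. If \eqref{I4} and \eqref{I6} hold, then $A$ attains $(\pi,\nu;p,q)$.
\end{prop}

To combine them, we use two observations. First, if $\ell>0$, then the core has an imaginary column equal to $m$, and if $E>0$, then it has two. In particular,
\begin{equation}\label{zbound}
\ell>0 \implies z \geq m, \qquad E>0 \implies z \geq 2m.
\end{equation}
Second, for $(x,y) \in \bZ_{\geq 0}^2$ with $x+y \leq r$, we have
\begin{equation}\label{lowP}
(x,y) \in P_\co \iff x \leq \sg_+,\ y \leq \sg_-,\ x+y \leq F.
\end{equation}
Indeed, we have $\sg_\pm \leq \rho_\pm$ and $\min(r,F) \leq \rho \leq F$. Moreover, $\rho_+ = \sg_+$ unless some mirror pair has $a>p$ and $b>q$, in which case $\sg_+ \geq r$. The same holds for $\rho_-$ and $\sg_-$ with $p$ and $q$ interchanged.

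\begin{proof}[Proof of sufficiency assuming Lemma \ref{split} and Propositions \ref{excess}--\ref{small}]
Assume \eqref{I1}--\eqref{I7}. We claim that it is enough to find a decomposition $(\pi,\nu) = (\pi_1,\nu_1)+(\pi_2,\nu_2)$ in $\bZ_{\geq0}^2$ with $(\pi_2,\nu_2) \in P_\ex$, and an integer $0 \leq e \leq \min(\pi_2,\nu_2,E)$, such that $r' := r-e$ and $h_1 := \pi_1+\nu_1$ satisfy
\begin{equation}\label{goal}
2m \leq r' \leq F, \qquad r'-m \leq h_1 \leq r', \qquad r' \leq \nu_1+\sg_+, \qquad r' \leq \pi_1+\sg_-.
\end{equation}
Put $p' := p-e$, so that $p' \geq q$. By Proposition \ref{excess}, the claim follows once Proposition \ref{small} applies to $A_\co$ and $(\pi_1,\nu_1;p',q)$. If $\ell=0$, then these data are $A$ and $(\pi,\nu;p,q)$, and the hypotheses hold by assumption.

Suppose that $\ell>0$. Since $\min(p',q)=m$, the core has no excess blocks with respect to $(p',q)$. If replacing $p$ by $p'$ changes $\sg_+$ or $\sg_-$, then the new value is at least $p'+z \geq r'$ by \eqref{zbound}. Thus, \eqref{I4} holds for the new data. The largest column $d'$ of the core satisfies $F-d' \geq m$: this follows from $F \geq 2m$ if $d' \leq m$, and from $z \geq m$ if $d'>m$. Hence, \eqref{I6} also holds, which proves the claim.

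Put $e_0 := (r-F)_+$. We distinguish two cases.

\emph{Case 1: $h \leq r+e_0$.} Take $e = e_0$ and $(\pi_2,\nu_2) = (e_0,e_0)$. We have $e_0 \leq E$ by \eqref{I5}, so $(e_0,e_0) \in P_\ex$, and we have $\pi,\nu \geq e_0$ by \eqref{I4}. Here $r' = \min(r,F)$. If $F<r$, then $E>0$, so $r' \geq 2m$ in any case by \eqref{zbound}. The inequality $h_1 \leq r'$ is the hypothesis of this case. The inequality $r'-m \leq h_1$ says that $r+e_0 \leq h+m$, which follows from \eqref{I6} and \eqref{I7}. The last two inequalities in \eqref{goal} are \eqref{I4}.

\emph{Case 2: $h > r+e_0$.} By Lemma \ref{split}, there is a decomposition with $(\pi_1,\nu_1) \in P_\co$ and $(\pi_2,\nu_2) \in P_\ex$. Choose one with $h_1$ maximal and, subject to this, with $|\pi_2-\nu_2|$ minimal. If $h_1 \geq r$, then we are done by Proposition \ref{large} and Proposition \ref{excess} with $e=0$.

Otherwise, put $e := r-h_1 > 0$. By Remark \ref{sym}, we may assume that $\pi_2 \geq \nu_2$. Since $h>h_1$, we have $\pi_2 \geq 1$ and $\ell \geq 1$, so $(\pi_2-1,\nu_2) \in P_\ex$. The maximality of $h_1$ and \eqref{lowP} then give
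\begin{equation}\label{either}
\pi_1 = \sg_+ \quad\text{or}\quad h_1 = F.
\end{equation}

We first show that $e \leq \nu_2$. If $\pi_1 = \sg_+$, then $h_1+\nu_2 = \sg_+ + \nu \geq r$ by \eqref{I4}. If $\pi_1<\sg_+$, then $h_1=F$, so $e=e_0$ and $\nu_1 \geq 1$. In this case, $(\pi_1+1,\nu_1-1) \in P_\co$ by \eqref{lowP}. We must have $\pi_2-\nu_2 \leq 1$, since otherwise $(\pi_2-1,\nu_2+1) \in P_\ex$ would contradict minimality. Therefore,
\[2\nu_2 \geq h-F-1 \geq r+e_0-F = 2e.\]

We next show that $e \leq E$. This is clear if $\nu_2 \leq E$, and it is \eqref{I5} if $h_1=F$. Suppose that $\nu_2>E$ and $h_1<F$. Then $\pi_2-\nu_2+1 \leq E'-E \leq \ell$, so $(\pi_2,\nu_2-1) \in P_\ex$. Maximality now gives $\nu_1=\sg_-$ as well as $\pi_1=\sg_+$. Every column $w$ of the core contributes at least $\min(w,r)$ to $\sg_+ + \sg_-$, so $h_1 \geq \min(F,r)$, a contradiction.

Finally, $r'=h_1$, and $h_1 \geq \sg_+ \geq z \geq 2m$ by \eqref{either} and \eqref{zbound}. The rest of \eqref{goal} follows from \eqref{lowP}.
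\end{proof}

\section{Proofs of Lemma \ref{split} and Proposition \ref{excess}, and reduction of Proposition \ref{large}}\label{poly}

\subsection{Sums of lattice polygons}
Call $c \in \bZ_{\geq0}^5$ \textbf{tight} if each of the five inequalities defining $P(c)$ is an equality at some point of $P(c)$.

\begin{lem}\label{mink}
If $c$ and $c'$ are tight, then $c+c'$ is tight and $P(c+c') = P(c)+P(c')$.
\end{lem}

\begin{proof}
Tightness and the inclusion $\supset$ are clear. Let $\Pi(c) \subset \bR^2$ be defined by $x,y \geq 0$ and the five inequalities. In cyclic order, the outer normals of these seven inequalities are
\[(0,-1),\ (1,-1),\ (1,0),\ (1,1),\ (0,1),\ (-1,1),\ (-1,0).\]
The normal cone at each vertex of $\Pi(c)$ is generated by some of these vectors, and all seven boundary lines touch $\Pi(c)$. Hence, a direction between two consecutive normals is maximized on $\Pi(c)$ at the intersection of the two corresponding lines. This intersection depends linearly on $c$, so $\Pi(c+c') = \Pi(c)+\Pi(c')$. Any two consecutive normals form a basis of $\bZ^2$, so the vertices of $\Pi(c)$ and $\Pi(c')$ are integral.

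Let $u \in P(c+c')$. We need an integer point in the nonempty polygon $Q := \Pi(c) \cap (u-\Pi(c'))$. Let $v$ be a vertex of $Q$. Since $Q$ is defined by integer bounds on $x$, $y$, and $x \pm y$, either $v$ is integral or both of its coordinates lie in $\frac12+\bZ$. Assume the latter. At $v \in \Pi(c)$ and at $u-v \in \Pi(c')$, the bounds on $x$ and $y$ have slack at least $\frac12$, and the other bounds have integer slack.

If the bound on $x+y$ has positive slack at $v$, then $v+(\frac12,\frac12) \in Q$. If it has positive slack at $u-v$, then $v-(\frac12,\frac12) \in Q$. Otherwise, it is an equality at both points. As $v$ and $u-v$ are not vertices of $\Pi(c)$ and $\Pi(c')$, the bounds on $\pm(x-y)$ then have positive slack at both, and $v+(\frac12,-\frac12) \in Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
We exhibit the vectors defining $P_\ex$ and $P_\co$ as sums of tight vectors. To an excess block of size $k$, attach the set
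\[B(k) := \{(x,y) \in \bZ_{\geq0}^2 : x+y \leq k,\ |x-y| \leq 1\} = P(1,\lceil k/2\rceil,k,\lceil k/2\rceil,1).\]
To an imaginary column $w$ of the core, attach $P(w,w,w,w,w) = \{(x,y) \in \bZ_{\geq0}^2 : x+y \leq w\}$. Both vectors are tight. To a mirror pair, attach the set $S(a,b)$ of $(x,y) \in \bZ_{\geq0}^2$ such that
\begin{equation}\label{Sab}
x \leq \min(a+q,b+p), \quad y \leq \min(a+p,b+q), \quad |x-y| \leq r, \quad x+y \leq a+b.
\end{equation}
Then $S(a,b) = P(c)$ for the tight vector $c$ of maxima of the five linear forms on $S(a,b)$. We compute these maxima.

The maximum of $x-y$ is $\min(a+q,b+p,r,a+b) = \min(a,p)+\min(b,q)$, and it is reached with $y=0$. The maximum of $x$ is $\xi := \min(a+b,a+q,b+p)$, and it is reached at $(\xi,(\xi-r)_+)$ because $2\xi \leq a+b+r$. The forms $y-x$ and $y$ are treated symmetrically. By \eqref{Sab}, we have $x+y \leq \min(a+b,2a+r,2b+r)$. Equality holds at $(b+p,b+q)$ if $a \geq b+r$, and at $(a+q,a+p)$ if $b \geq a+r$. If $|a-b| \leq r$, then it holds at $(\xi,a+b-\xi)$.

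These five maxima are the summands in the definitions of $\sg_+,\rho_+,\rho,\rho_-,\sg_-$. By Lemma \ref{mink}, we conclude that
\begin{equation}\label{sums}
P_\ex = \sum_{i=1}^{\ell} B(k_i), \qquad P_\co = \sum_{(a,b)} S(a,b) + \sum_{w} P(w,w,w,w,w),
\end{equation}
where $w$ runs over the imaginary columns of the core, and that $P_\co+P_\ex$ is the set defined by \eqref{I1}--\eqref{I3}.
\end{proof}

\subsection{The excess blocks}

\begin{proof}[Proof of Proposition \ref{excess}]
Using \eqref{sums}, write $(x,y) = \sum_i (x_i,y_i)$ with $(x_i,y_i) \in B(k_i)$ and with $\sum_i \min(x_i,y_i)$ as large as possible. We claim that this sum is at least $\min(x,y,E)$. If not, then there are indices $i,j,l$ with $x_i>y_i$, $y_j>x_j$, and $\min(x_l,y_l)<\lfloor k_l/2\rfloor$. If $x_l>y_l$, then move $(0,1)$ from $j$ to $l$. If $x_l<y_l$, then move $(1,0)$ from $i$ to $l$. If $x_l=y_l$, then make both moves. In each case the sum increases, which proves the claim.

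By Lemma \ref{quot} and direct sums, it now suffices to consider one imaginary block of size $k = x+y$, where $|x-y| \leq 1$ and $e \leq \lfloor k/2\rfloor$. Subtracting an imaginary scalar from $A$ does not change $K$. Thus, we may take a basis $v_1,\dots,v_k$ with $Av_i = v_{i-1}$, where $v_0 := 0$, and we have
\begin{equation}\label{chain}
K(v_i,v_j) = H(v_{i-1},v_j)+H(v_i,v_{j-1}).
\end{equation}
Define $H_0(v_i,v_j) := (-1)^i\theta$ for $i+j = k+1$, and let all other values be $0$. Here $\theta = \pm1$ for odd $k$ and $\theta = \sqrt{-1}$ for even $k$. Then $H_0$ is Hermitian and nonsingular, it has inertia $(x,y)$ for a suitable sign, and it gives $K=0$.

For $k-e<u \leq k$, we have $2u \geq k+2$. Define $H_u(v_i,v_j) := \frac12(-1)^{\max(i,j)-u}$ for $i+j = 2u-1$, and let all other values be $0$. By \eqref{chain}, the form $K$ given by $H_u$ has $K(v_u,v_u)=1$ and vanishes on all other pairs of basis vectors. Hence, $H_0+\epsilon\sum_u H_u$ has the required properties for small $\epsilon>0$.
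\end{proof}

\subsection{Reduction of Proposition \ref{large} to nonsingular $H$}
We shall prove the following in \S\ref{coup}:

\begin{prop}\label{nonsing}
Suppose that $A$ has no excess blocks and that $|a-b| \leq r$ for all mirror pairs. If $\pi+\nu = n \geq r$, $\pi \leq \rho_+$, and $\nu \leq \rho_-$, then $A$ attains $(\pi,\nu;p,q)$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{nonsing} implies Proposition \ref{large}]
Decompose $(x,y) \in P_\co$ according to \eqref{sums}. If $(x',y')$ is the summand of an imaginary column, then lower that column to $x'+y'$. If $(x',y')$ is the summand of a mirror pair $(a,b)$, then put
\[a_0 := \max(0,x'-q,y'-p), \qquad b_0 := \max(0,x'-p,y'-q).\]
By \eqref{Sab}, we have $a_0 \leq a$, $b_0 \leq b$, and $a_0+b_0 \leq x'+y' \leq a+b$. Thus, we can lower $(a,b)$ to a pair $(a',b')$ with $a' \geq a_0$, $b' \geq b_0$, and $a'+b' = x'+y'$. We then have
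\[x' \leq \min(a'+b',a'+q,b'+p), \qquad y' \leq \min(a'+b',a'+p,b'+q),\]
and adding these inequalities shows that $|a'-b'| \leq r$.

Sort the new columns at each eigenvalue to get a matrix $A'$ of size $x+y$ without excess blocks. Sorting preserves termwise inequalities between two sequences, so $|a'-b'| \leq r$ still holds. We have
\[\min(a'+b',a'+q,b'+p) = a'+b'-\max\big((a'-p)_+,(b'-q)_+\big),\]
and a sum of termwise maxima of two sequences is smallest when both are decreasing. Hence, $x \leq \rho_+(A')$, and likewise $y \leq \rho_-(A')$. We conclude by Proposition \ref{nonsing} and Lemma \ref{quot}.
\end{proof}

\section{Couplings in general position and proofs of Propositions \ref{nonsing} and \ref{small}}\label{coup}

\subsection{Colligations}
Equip $\bC^r$ with the form $J := I_p \oplus (-I_q)$. A \textbf{colligation} on a space $V$ is a triple $(A,H,C)$, with $H$ Hermitian and $C : V \to \bC^r$ linear, such that
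\[A^*H+HA = C^*JC.\]
If $C$ is surjective, then the right-hand side has inertia $(p,q)$. The following is the coupling of \cite{Bro} in a form that allows $H$ to be singular. It is checked by block multiplication.

\begin{lem}\label{couple}
Let $(A_1,H_1,C_1)$ and $(A_2,H_2,C_2)$ be colligations. If $H_1B = C_1^*JC_2$, then
\[A = \begin{bmatrix} A_1 & B \\ 0 & A_2 \end{bmatrix}, \qquad H = \begin{bmatrix} H_1 & 0 \\ 0 & H_2 \end{bmatrix}, \qquad C = \begin{bmatrix} C_1 & C_2 \end{bmatrix}\]
form a colligation. In particular, such a coupling exists whenever $H_1$ is nonsingular.
\end{lem}

We call a colligation $(\la I_t,H,C)$ \textbf{elementary} if $C$ is injective. There is an elementary colligation in which $H$ has inertia $(t_+,t_-)$ and nullity $t_0 = t-t_+-t_-$ provided that
\begin{equation}\label{elem}
\begin{cases}
t_+ \geq (t-q)_+ \text{ and } t_- \geq (t-p)_+ & \text{if } \re\la>0,\\
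t_+ \geq (t-p)_+ \text{ and } t_- \geq (t-q)_+ & \text{if } \re\la<0,\\
t \leq m & \text{if } \re\la=0.
\end{cases}
\end{equation}
(Here $t_+$ and $t_-$ are the names of two nonnegative integers.) Indeed, the first line says that $t_+ + t_0 \leq p$ and $t_- + t_0 \leq q$. Thus, $\bC^r$ has a $t$-dimensional subspace of inertia $(t_+,t_-)$, and we take $C$ with this image and $H = C^*JC/(2\re\la)$. The second line is similar. For the third, we take $C$ with neutral image, and $H$ is arbitrary.

The group $G := \{g : g^*Jg = J\}$ acts on colligations by $C \mapsto gC$. We use this action to put couplings in general position.

\begin{lem}\label{generic}
Let $S,T \subset \bC^r$ be subspaces. For all $g$ in a dense open subset of $G$, we have $\dim(gS+T) = \min(r,\dim S+\dim T)$. Equivalently, a linear map $\phi$ with kernel $T$ has rank $\min(\dim S,\rk\phi)$ on $gS$.
\end{lem}

\begin{proof}
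The condition defines a nonempty Zariski open subset of $\mathrm{GL}_r(\bC)$. The Lie algebra of $G$ spans $\mathfrak{gl}_r(\bC)$ over $\bC$, so no nonzero polynomial in the entries of $g$ vanishes on a nonempty open subset of $G$.
\end{proof}

The next lemma tells us when a coupling adds exactly one column.

\begin{lem}\label{weyr}
If $P$ is injective on $\ker(A'-\la)$, then the columns of $\left[\begin{smallmatrix} \la I_a & P \\ 0 & A' \end{smallmatrix}\right]$ at $\la$ are $a$ followed by those of $A'$. If $Q$ induces a surjection onto $\operatorname{coker}(A'-\mu)$, then the columns of $\left[\begin{smallmatrix} A' & Q \\ 0 & \mu I_b \end{smallmatrix}\right]$ at $\mu$ are $b$ followed by those of $A'$.
\end{lem}

\begin{proof}
Call the first matrix $A$. The hypothesis gives $\ker(A-\la) = \bC^a \oplus 0$, so $\ker(A-\la)^{j+1} = \bC^a \oplus \ker(A'-\la)^j$ for all $j \geq 0$. The second statement follows by transposition.
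\end{proof}

\subsection{Proof of Proposition \ref{nonsing}}
We first treat two mirror eigenvalues.

\begin{lem}\label{pair}
Let $\re\la>0$ and $\mu = -\bar\la$. Let $(a_j)$ and $(b_j)$ be weakly decreasing sequences of nonnegative integers that are eventually zero, with $|a_j-b_j| \leq r$. Choose integers $\pi_j$ with
\begin{equation}\label{interval}
\max(0,\ a_j-q,\ b_j-p) \leq \pi_j \leq \min(a_j+b_j,\ a_j+q,\ b_j+p).
\end{equation}
Then there is a colligation $(A,H,C)$ on a space $V$ of dimension $\sum_j (a_j+b_j)$ such that $A$ has columns $(a_j)$ at $\la$ and $(b_j)$ at $\mu$, the form $H$ is nonsingular with $\sum_j \pi_j$ positive eigenvalues, and $\rk C = \min(r,\dim V)$.
\end{lem}

\begin{proof}
Put
\[c_j := \lfloor (a_j+b_j-r)/2 \rfloor_+, \qquad \alpha_j := a_j-c_j, \qquad \beta_j := b_j-c_j.\]
The sequence $(c_j)$ is weakly decreasing. Since $|a_j-b_j| \leq r$, we have $0 \leq \alpha_j,\beta_j \leq r$, and clearly $\alpha_j+\beta_j \geq \min(r,a_j+b_j)$.

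For any integers $u,v$, the number $c = \lfloor (u+v)/2\rfloor_+$ satisfies
\[c+(u-c)_+ + (v-c)_+ = \max(0,u,v).\]
Applying this to $(a_j-q,b_j-p)$ and to $(a_j-p,b_j-q)$, we see that the two ends of \eqref{interval} are
\[c_j+(\alpha_j-q)_+ + (\beta_j-p)_+ \quad\text{and}\quad c_j+\min(\alpha_j,p)+\min(\beta_j,q).\]
By \eqref{elem}, there are therefore elementary colligations $(\la I_{\alpha_1},H_\alpha,C_\alpha)$ and $(\mu I_{\beta_1},H_\beta,C_\beta)$ such that $H_\alpha \oplus H_\beta$ is nonsingular with $\pi_1-c_1$ positive eigenvalues.

We argue by induction on the number of nonzero pairs $(a_j,b_j)$, adding the following to the conclusion:
\begin{equation}\label{extra}
\rk\big(C|_{\ker(A-\la)}\big) \geq \alpha_1, \qquad \rk\big(H^{-1}C^* : \bC^r \to \operatorname{coker}(A-\mu)\big) \geq \beta_1.
\end{equation}
If all pairs vanish, then take $V=0$. Otherwise, let $(A',H',C')$ be the colligation on $V'$ constructed for the indices $j \geq 2$. For any $P : V' \to \bC^{c_1}$, the matrices
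\[\begin{bmatrix} \la I & P & 0 \\ 0 & A' & -H'^{-1}P^* \\ 0 & 0 & \mu I \end{bmatrix}, \qquad \begin{bmatrix} 0&0&I \\ 0&H'&0 \\ I&0&0 \end{bmatrix}, \qquad \begin{bmatrix} 0 & C' & 0 \end{bmatrix}\]
form a colligation on $\bC^{c_1} \oplus V' \oplus \bC^{c_1}$, because $\mu+\bar\la=0$. Its form is nonsingular and has $c_1$ more positive eigenvalues than $H'$. Couple it with $(\la I_{\alpha_1},H_\alpha,C_\alpha)$ on the left and with $(\mu I_{\beta_1},H_\beta,C_\beta)$ on the right. We get a colligation $(A,H,C)$ in which $H$ is nonsingular with the required inertia, and
\[A = \begin{bmatrix} \la I_{a_1} & \widetilde P & * \\ 0 & A' & \widetilde Q \\ 0 & 0 & \mu I_{b_1} \end{bmatrix}, \qquad \widetilde P = \begin{bmatrix} H_\alpha^{-1}C_\alpha^*JC' \\ P \end{bmatrix}, \qquad \widetilde Q = H'^{-1}\begin{bmatrix} -P^* & C'^*JC_\beta \end{bmatrix}.\]

By Lemma \ref{generic} and \eqref{extra} for $(A',H',C')$, we can move $C_\alpha$ and then $C_\beta$ by elements of $G$ so that the following hold:
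\begin{enumerate}
\item $C_\alpha^*JC'$ has rank at least $\min(\alpha_1,\alpha_2)$ on $\ker(A'-\la)$;
\item $H'^{-1}C'^*JC_\beta$ has rank at least $\min(\beta_1,\beta_2)$ as a map to $\operatorname{coker}(A'-\mu)$;
\item $\rk C = \min(r,\alpha_1+\beta_1+\rk C')$, which equals $\min(r,\dim V)$.
\end{enumerate}
The kernel of the map in (1) has dimension at most $\max(a_2-\alpha_1,c_2) \leq c_1$. Likewise, the cokernel of the map in (2) has dimension at most $c_1$. Hence, each of the two hypotheses of Lemma \ref{weyr}, for $\widetilde P$ and for $\widetilde Q$, holds on a dense open set of matrices $P$. Choose $P$ satisfying both. Since $\la \neq \mu$, Lemma \ref{weyr} shows that $A$ has the required columns.

It remains to check \eqref{extra}. The first summand $\bC^{\alpha_1}$ lies in $\ker(A-\la)$, and $C$ is injective on it. The projection onto the last summand $\bC^{\beta_1}$ factors through $\operatorname{coker}(A-\mu)$, and its composite with $H^{-1}C^*$ is the surjection $H_\beta^{-1}C_\beta^*$.
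\end{proof}

\begin{lem}\label{axis}
Let $\re\la=0$, and let $m \geq w_1 \geq w_2 \geq \cdots \geq 0$ be integers with finite sum $N$. For every $0 \leq \pi' \leq N$, there is a colligation $(A,H,C)$ on $\bC^N$ such that $A$ has columns $(w_j)$ at $\la$, the form $H$ has inertia $(\pi',N-\pi')$, and $\rk C = \min(r,N)$.
\end{lem}

\begin{proof}
We use induction, adding the conclusion that $C$ is injective on $\ker(A-\la)$. Let $(A',H',C')$ be a colligation for $w_2,w_3,\dots$. Couple it on the left with an elementary colligation $(\la I_{w_1},H_1,C_1)$, where the nonsingular forms $H_1$ and $H'$ have $\pi'$ positive eigenvalues in total. Since $w_2 \leq w_1$, Lemma \ref{generic} lets us arrange that $C_1^*JC'$ is injective on $\ker(A'-\la)$ and that $\rk C = \min(r,N)$. Lemma \ref{weyr} gives the required columns, and $C = C_1$ is injective on $\ker(A-\la) = \bC^{w_1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonsing}]
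Attach the interval \eqref{interval} to each mirror pair, and attach $[0,w]$ to each imaginary column $w$. These intervals are nonempty. Their lower ends add up to $n-\rho_- \leq \pi$, and their upper ends add up to $\rho_+ \geq \pi$. Hence, $\pi$ is a sum of integers, one from each interval.

Apply Lemmas \ref{pair} and \ref{axis} with these integers, and couple the resulting colligations one at a time. Their spectra are disjoint, so the resulting matrix is similar to $A$. The resulting form has inertia $(\pi,\nu)$. By Lemma \ref{generic}, we can arrange that $\rk C = \min(r,n) = r$.
\end{proof}

\subsection{Proof of Proposition \ref{small}}
Here we pass to a quotient of dimension $r$, on which $K$ must be nonsingular. Its inertia is then stable under perturbation, so it is enough to construct a degeneration of the desired matrix. We use the theorem of Gerstenhaber and Hesselink \cite[\S6.2]{CM}: if $N$ and $N'$ are nilpotent complex matrices of the same size and $\rk N^k \leq \rk N'^k$ for all $k$, then $N$ is a limit of matrices similar to $N'$.

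\begin{proof}[Proof of Proposition \ref{small}]
If $r=0$, then take $H=0$. Assume that $r>0$, and put $s := r-h$. By \eqref{I6}, we have $0 \leq s \leq q$, so $h \geq p$.

\emph{Step 1: choice of a quotient.} We lower each column $w$ to an integer $t \leq \min(w,h)$ in such a way that $\sum t = r$ and
\begin{equation}\label{forced}
\pi_0 := \sum_{\text{right}} (t-q)_+ + \sum_{\text{left}} (t-p)_+ \leq \pi, \qquad \nu_0 := \sum_{\text{right}} (t-p)_+ + \sum_{\text{left}} (t-q)_+ \leq \nu.
\end{equation}
It suffices to achieve $\sum t \geq r$, since lowering further preserves \eqref{forced}.

Picture a column $w$ as boxes at heights $1,\dots,w$. Let $N_0$ be the total number of boxes at heights at most $q$. Let $N_R$ and $N_L$ be the numbers of boxes at heights in $(q,p]$ in the right and left columns, and let $N_2$ be the number at heights in $(p,h]$. Imaginary columns contribute only to $N_0$, so $\sg_+ = N_0+N_R$ and $\sg_- = N_0+N_L$. Also, $N_0 \geq \min(n,q) = q$.

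Keep all $N_0$ boxes of the first kind, and keep
\[u := \min(\pi,N_R), \qquad v := \min(\nu,N_L), \qquad y := \min(\pi-u,\ \nu-v,\ N_2)\]
boxes of the other three kinds. If $y>0$, then $u=N_R$ and $v=N_L$, so we can choose the boxes to form an initial segment of each column. Then $\pi_0 = u+y \leq \pi$ and $\nu_0 = v+y \leq \nu$.

If $\pi_0=\pi$, then the number of boxes kept is $N_0+\pi+v = \min(N_0+h,\ \sg_-+\pi)$, which is at least $r$ by \eqref{I4} and \eqref{I6}. The case $\nu_0=\nu$ is symmetric. Otherwise, we have kept all $\sum \min(w,h)$ boxes. This number equals $n$ if no column exceeds $h$, equals $h+n-d$ if exactly one does, and is at least $2h$ if two do. In each case it is at least $r$. From now on, we discard the columns with $t=0$.

\emph{Step 2: choice of signs.} We write each $t$ as $t_+ + t_- + t_0$ subject to \eqref{elem}, with totals $\pi$, $\nu$, and $s$. The conditions \eqref{elem} prescribe the signs of $\pi_0+\nu_0$ boxes. The number of remaining boxes in a column is
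\[t-(t-p)_+-(t-q)_+ = \min(t,\ q,\ r-t) \geq \min(t,s),\]
where we used $t \leq h = r-s$.

If some column has $t \geq s$, then call it the \textbf{pivot} and give it $t_0=s$. Otherwise, list the columns in any order until their sum first reaches or exceeds $s$. Call the last one the pivot and the earlier ones \textbf{null}. Give each null column $t_0=t$, and give the pivot the value of $t_0$ that makes the total $s$. In either case, all other columns have $t_0=0$. Exactly $(\pi-\pi_0)+(\nu-\nu_0)$ boxes are now unassigned, and we give $\pi-\pi_0$ of them a positive sign and the others a negative sign.

\emph{Step 3: the pivot and the null columns.} We construct a colligation with injective $C$ for these columns. If the pivot has $t \geq s$, then an elementary colligation suffices.

Otherwise, the pivot has $t<s \leq m$. Let $\la$ be its eigenvalue. Choose linearly independent vectors $e_1,\dots,e_m,f_1,\dots,f_m \in \bC^r$ with $J(e_i,e_j) = J(f_i,f_j) = 0$ and $J(e_i,f_j) = \delta_{ij}$. Let $C_1$ send the standard basis of $\bC^t$ to
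\[e_1,\ \dots,\ e_{t_0},\ f_{t_0+1}+\epsilon_{t_0+1}e_{t_0+1},\ \dots,\ f_t+\epsilon_te_t.\]
If $\re\la \neq 0$, then choose $\epsilon_i = \pm1$ so that $H_1 := C_1^*JC_1/(2\re\la)$ has inertia $(t_+,t_-)$. If $\re\la=0$, then take $\epsilon_i=0$, and let $H_1$ be diagonal of inertia $(t_+,t_-)$ with its first $t_0$ diagonal entries zero.

Let $A_2$ be the diagonal matrix of size $s-t_0$ with one scalar block for each null column. Let $C_2$ send the standard basis to $e_{t_0+1},\dots,e_s$. Then $(A_2,0,C_2)$ is a colligation. The matrix $H_1$ is diagonal, with zeros exactly in its first $t_0$ diagonal entries, and the first $t_0$ rows of $C_1^*JC_2$ vanish. Thus, Lemma \ref{couple} applies to $(\la I_t,H_1,C_1)$ and $(A_2,0,C_2)$, and the map $[\,C_1\ \ C_2\,]$ is injective.

\emph{Step 4: coupling and perturbation.} Each remaining column has an elementary colligation with nonsingular form of the chosen inertia. Couple these on the left one at a time, using Lemma \ref{generic} to keep $C$ injective. We obtain a colligation $(A_0,H,C)$ on $\bC^r$, where $C$ is bijective and $H$ has inertia $(\pi,\nu)$. The matrix $A_0$ is block upper triangular, with one diagonal block $\la I_t$ for each column.

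Let $A'$ be the matrix whose columns are the sorted numbers $t$. Fix $\la$, and let $N$ be the restriction of $A_0-\la$ to its generalized kernel. This space has a flag $(V_i)$ with $NV_i \subset V_{i-1}$, whose successive quotients have as dimensions the numbers $t_i$ belonging to $\la$. Taking preimages under $N : V_i \to V_{i-1}$ gives
\[\dim(V_i \cap \ker N^k) \geq t_i + \dim(V_{i-1} \cap \ker N^{k-1}).\]
By induction, $\dim\ker N^k$ is at least the sum of the $k$ largest $t_i$, which is $\dim\ker(A'-\la)^k$. Hence, $A_0$ is a limit of matrices $A''$ similar to $A'$. Since $A_0^*H+HA_0$ is nonsingular of inertia $(p,q)$, so is $A''^*H+HA''$ when $A''$ is close to $A_0$. Thus, $A'$ attains $(\pi,\nu;p,q)$, and so does $A$ by Lemma \ref{quot}.
\end{proof}

This completes the proof that the inequalities in Theorem \ref{main} are sufficient.

\section{Proof of necessity in Theorem \ref{main}}\label{nec}

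Let $H$ and $K$ satisfy \eqref{lyap}, with inertias $(\pi,\nu)$ and $(p,q)$, and recall that $q \leq p$. Write
\[K = C^*JC = C_+^*C_+ - C_-^*C_-,\]
where $C = (C_+,C_-) : V \to \bC^p \oplus \bC^q$ is surjective. For an $A$-invariant subspace $U$, let $U_\la$ be its generalized eigenspace at $\la$. Let $U_R$, $U_L$, and $U_I$ be the sums of the $U_\la$ over the right, left, and imaginary eigenvalues. Orthogonality and neutrality refer to $H$ unless we say otherwise.

\subsection{Preliminaries on invariant subspaces}
The column $w_j(\la)$ is the minimal number of generators of the $\bC[A]$-module $(A-\la)^{j-1}V_\la$. In particular, columns do not increase when we pass to a quotient. The next lemma is a form of the interlacing inequalities of S\'a \cite{Sa} and Thompson \cite{Tho}.

\begin{lem}\label{inv}
The kernel of any linear map $D : V \to \bC^s$ contains an invariant subspace whose columns are $(w_j(\la)-s)_+$.
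\end{lem}

\begin{proof}
Let $U$ be the largest invariant subspace in $\ker D$. Then $D$ is injective on each eigenspace of $V/U$, so $V_\la/U_\la$ has at most $s$ Jordan blocks. Thus, $V_\la$ is generated by $U_\la$ and $s$ further vectors. Applying $(A-\la)^{j-1}$, we see that the columns of $U$ are at least $w_j(\la)-s$. Shortening Jordan chains in $U$ gives the required subspace.
\end{proof}

\begin{lem}\label{pairing}
Let $U$ and $U'$ be invariant subspaces with $K(U,U')=0$, and let $u_j(\la)$ and $u'_j(\la)$ be their columns. Then $U_\la \perp U'_\mu$ unless $\mu=-\bar\la$, and the rank of $H$ on $U_\la \times U'$ is at most $\sum_j \min(u_j(\la),u'_j(-\bar\la))$.
\end{lem}

\begin{proof}
For $x \in U$ and $y \in U'$, we have $H((A-\la)x,y) = -H(x,(A+\bar\la)y)$. This gives the first statement. It also shows that the two kernels of the pairing on $U_\la \times U'_{-\bar\la}$ are invariant and that the two quotients have the same block sizes. The columns of these quotients are bounded by both $u_j(\la)$ and $u'_j(-\bar\la)$.
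\end{proof}

\subsection{Two subspaces on which $K$ is semidefinite}
By Lemma \ref{inv}, choose invariant subspaces
\[X \subset \ker C_- \text{ with columns } (w_j(\la)-q)_+, \qquad Y \subset \ker C_+ \text{ with columns } (w_j(\la)-p)_+.\]
Then $K(x,x) = \|Cx\|^2$ on $X$, $K(x,x) = -\|Cx\|^2$ on $Y$, and $K(X,Y)=0$. Integrating the derivative of $H(e^{\tau A}x,e^{\tau A}x)$ gives
\begin{equation}\label{integral}
H(x,x) = -\int_0^\infty \|Ce^{\tau A}x\|^2\,d\tau \quad (x \in X_L), \qquad H(x,x) = -\int_0^\infty \|Ce^{-\tau A}x\|^2\,d\tau \quad (x \in Y_R).
\end{equation}
Since $m=q$, the Jordan blocks of $X_I$ have sizes $k_1,\dots,k_\ell$, and $X_I$ has codimension $F$ in $V$. Let $R_0$ be the radical of $H|_{X_I}$.

\begin{lem}\label{half}
There are invariant subspaces $R_0 \subset L_0 \subset M \subset X_I$ such that
\begin{enumerate}
\item $M = L_0^\perp \cap X_I$, $C(M)=0$, and $L_0 \perp V_R \oplus V_L$;
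\item $e := \dim X_I/M = \dim L_0/R_0$ satisfies $e \leq E \leq \dim L_0$;
\item $\dim M/L_0 \leq \ell$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x \in R_0$, then $K(x,x)=0$, so $Cx=0$. Hence, $H(Ax,y) = K(x,y)-H(x,Ay) = 0$ for all $y \in X_I$. Thus, $R_0$ is invariant, and $A,H,K,C$ descend to $X_I/R_0$, where $H$ is nonsingular. Choose a Jordan basis of this quotient. Let $\bar L$ be spanned by the first $\lfloor k/2\rfloor$ vectors of each chain, where $k$ is the length of the chain, and let $\bar M$ be spanned by the first $\lceil k/2\rceil$ vectors. Define $L_0$ and $M$ to be their preimages.

Let $v_1,\dots,v_k$ be a chain, so that \eqref{chain} holds. For $2u-1 \leq k$, the following sum telescopes:
\[\sum_{i=1}^{2u-1} (-1)^i K(v_i,v_{2u-i}) = 0.\]
If $Cv_i=0$ for all $i<u$, then only the middle term remains, so $Cv_u=0$. By induction, $C(M)=0$. In particular, $K(M,V)=0$, and $L_0 \perp V_R \oplus V_L$ by Lemma \ref{pairing}.

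Now take $v_i \in \bar L$ and $v'_j \in \bar M$ from chains of lengths $k$ and $k'$. If the eigenvalues differ, then $H(v_i,v'_j)=0$ by Lemma \ref{pairing}. Suppose that both are $\la$, and put $N := A-\la$. We have $H(Nx,y) = -H(x,Ny)$ whenever $x$ or $y$ lies in $\bar M$. Note that $i+j \leq \max(k,k')$. If $i+j \leq k'$, then
\[H(v_i,v'_j) = H(v_i,N^iv'_{i+j}) = \pm H(N^iv_i,v'_{i+j}) = 0,\]
and the case $i+j \leq k$ is symmetric. Hence, $\bar M \subset \bar L^\perp$, with equality by dimension. This proves (1).

The chain lengths in $X_I/R_0$ can be indexed as $k'_1,\dots,k'_\ell$ with $0 \leq k'_i \leq k_i$. Then $e = \sum_i \lfloor k'_i/2\rfloor \leq E$ and $\dim L_0 = \sum_i (k_i-\lceil k'_i/2\rceil) \geq E$. Finally, $\dim M/L_0$ is the number of odd $k'_i$.
\end{proof}

\subsection{Derivation of the inequalities}
For a subspace $U$, let $(\pi(U),\nu(U))$ be the inertia of $H|_U$, and put $\sig U := \pi(U)-\nu(U)$. Consider
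\[T := Y_R \oplus X_L \quad\text{and}\quad W := T \oplus X_I.\]
The codimension of $W$ in $V$ is $\sg_+$. By Lemma \ref{half}, the subspace $L_0$ is neutral, and its orthogonal space in $W$ is $T \oplus M$, which has codimension $e$ in $W$. Splitting off $e$ hyperbolic planes, we get
\begin{equation}\label{witt}
\pi(W) = \pi(T \oplus M)+e, \qquad \nu(W) = \nu(T \oplus M)+e.
\end{equation}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
By Remark \ref{sym}, it suffices to prove the first inequality in each of \eqref{I1}, \eqref{I3}, and \eqref{I4}, together with the remaining inequalities.

\emph{Proof of \eqref{I1}.} By Lemma \ref{pairing}, the subspace $Y' := Y_R \cap X_L^\perp$ has codimension at most $\sum_{(a,b)} \min((a-p)_+,(b-q)_+)$ in $Y_R$. By \eqref{integral} and Lemma \ref{half}, we have $H \leq 0$ on the orthogonal sum $Y' \oplus X_L \oplus L_0$. Therefore,
\[\pi \leq n - \sum_{(a,b)} \max(0,a-p,b-q) - E = \rho_+ + E'.\]

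\emph{Proof of \eqref{I2}.} Choose an invariant subspace $U \subset \ker C$ with columns $(w_j(\la)-r)_+$. Since $K(U,V)=0$, Lemma \ref{pairing} gives
\[\dim(U_\la \cap \ker H) \geq \sum_j \big(w_j(\la)-r-w_j(-\bar\la)\big)_+.\]
Summing over $\la$, we get $h \leq n-\sum_{(a,b)} (|a-b|-r)_+ = \rho+E+E'$.

\emph{Proof of \eqref{I3}.} Write $H|_T$ in blocks with respect to $Y_R \oplus X_L$. By \eqref{integral}, its diagonal blocks are negative semidefinite. Replacing them by zero cannot decrease the signature, and the resulting form is congruent to its negative. Hence, $\sig T \leq 0$. Passing to a subspace of codimension $k$ lowers the signature by at most $k$. Using \eqref{witt} and Lemma \ref{half}, we obtain
\[\pi-\nu \leq \sg_+ + \sig(T \oplus M) \leq \sg_+ + \ell + \sig(T \oplus L_0) = \sg_+ + \ell + \sig T \leq \sg_+ + \ell.\]

\emph{Proof of \eqref{I4}.} If both $Y_R$ and $X_L$ are nonzero, then some right column exceeds $p$ and some left column exceeds $q$, so $\sg_+ \geq r$. Otherwise, $T$ equals $Y_R$ or $X_L$. By \eqref{integral}, the form $H$ is then negative semidefinite on $T$, and $C$ vanishes on its radical. Thus, $\dim C(T) \leq \nu(T)$. We also have $\dim C(X_I) \leq e$, so \eqref{witt} gives
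\[r \leq \sg_+ + \dim C(W) \leq \sg_+ + \nu(T) + e \leq \sg_+ + \nu(W) \leq \sg_+ + \nu.\]

\emph{Proof of \eqref{I5}.} Since $X_I$ has codimension $F$, we have
\begin{equation}\label{first}
r \leq F+e \leq F+E.
\end{equation}

\emph{Proofs of \eqref{I6} and \eqref{I7}.} The form $K$ vanishes on $\ker H$, so $C(\ker H)$ is $J$-neutral and has dimension at most $m$. Hence, $C(X_I+\ker H)$ has dimension at most $e+m$. On the other hand, $X_I \cap \ker H \subset R_0$ and $\dim X_I/R_0 \geq 2e$, so $X_I+\ker H$ has codimension at most $h-2e$ in $V$. It follows that
\begin{equation}\label{second}
r \leq h+m-e.
\end{equation}
This gives the first inequality of \eqref{I6}, and adding \eqref{second} to the first inequality of \eqref{first} gives \eqref{I7}. Finally, for every $\la$, we have $K = H(A-\la)+(A^*+\la)H$. Thus, $r \leq \rk(A-\la)+h$, and choosing $\la$ with $\dim\ker(A-\la)=d$ gives the second inequality of \eqref{I6}.
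\end{proof}

\end{document}
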